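\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hR}{\widehat R}
\newcommand{\hQ}{\widehat Q}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The reversibility of cellular automata\\ with module and group alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

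\begin{abstract}
Let $G$ be a group and let $V$ be a module over a ring $R$. When $R$ is a
field, A.~Castillo-Ramirez determined whether some bijective linear cellular
automaton on $V^G$ fails to be reversible. We extend this characterization to
every principal ideal domain $R$ and every module whose reduced part contains
no copy of $R^{\N}$, and we obtain a version for non-abelian alphabets. For
arbitrary rings and modules, we prove that such an automaton exists over $\Z$
on a finite power of $V$ exactly when a finite power of $V$ is complete for a
non-nilpotent endomorphism. Finally, we show that in general the answer depends
on more than the local finiteness of $G$: the alphabet $\prod_p\Z/p\Z$ admits
such an automaton over a finitely generated solvable group, but not over $\Z$.
\end{abstract}

\section{Introduction}

Let $G$ be a group and let $V$ be a left module over a ring $R$. A
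\emph{linear cellular automaton} on $V^G$ is a map of the form
\begin{equation}\label{eq:ca}
 \tau(x)(g)=\sum_{s\in S}a_s\bigl(x(gs)\bigr),\qquad x\in V^G,\ g\in G,
\end{equation}
where $S\subseteq G$ is finite and $a_s\in\End_R(V)$. It is \emph{reversible}
if it has an inverse of the same form. We say that $V$ is \emph{irreversible
over $G$} if some bijective linear cellular automaton on $V^G$ is not
reversible. We use the same term for a group $A$, with the cellular automata
that are endomorphisms of the group $A^G$ in place of the linear ones.

No alphabet is irreversible over a locally finite group \cite{CSC2011}.
T.~Ceccherini-Silberstein and M.~Coornaert proved that finite-dimensional
vector spaces \cite{CSC2011}, and more generally Artinian modules
\cite{CSC2013}, are never irreversible. Using a construction of J.~Yang
\cite{Yang}, A.~Castillo-Ramirez recently settled the case of all vector
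spaces: a $\K$-vector space $V$ is irreversible over $G$ if and only if $G$ is
not locally finite and $\dim_{\K}V\geq|\K|^{\aleph_0}$
\cite[Theorem~1.2]{CR}. This suggests the following question.

\begin{problem}\label{prob}
Which modules $V$ are irreversible over $G$? Is the answer always that $G$ is
not locally finite and $V$ satisfies a condition that does not involve $G$?
\end{problem}

Let $R$ be a principal ideal domain, possibly a field, with field of fractions
$Q$. For a prime element $p$, let $\hR_p$ be the $p$-adic completion of $R$ and
let $\hQ_p$ be its field of fractions. The \emph{reduced part} of an
$R$-module $V$ is $V/D$, where $D$ is the largest divisible submodule. Our main
result is the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a group, let $R$ be a principal ideal domain, and let $V$ be an
$R$-module whose reduced part has no submodule isomorphic to $R^{\N}$. The
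following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is irreversible over $G$;
\item at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is not locally finite, and $V$ has a direct summand isomorphic to
$Q^{\N}$ or to $(R/p^nR)^{\N}$ for some prime $p$ and some $n\geq1$;
\item for some prime $p$, the group algebra $\hQ_p[G]$ is not algebraic over
$\hQ_p$, and $V$ has a direct summand isomorphic to $\hR_p$.
\end{enumerate}
\end{enumerate}
If $R$ has characteristic zero, the condition on $G$ in \textup{(b)} holds if
and only if $G$ is not locally finite.
\end{theorem}

If $R$ is a field, the reduced part is zero and there are no primes, so we
recover \cite[Theorem~1.2]{CR}. The hypothesis also holds for all torsion,
divisible and free modules, and for all abelian groups of torsion-free rank
less than $2^{\aleph_0}$. Size alone no longer decides the question: the group
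$\Z_p$ of $p$-adic integers is irreversible over every non-locally finite
group, while free abelian groups and divisible torsion groups of any
cardinality never are. In positive characteristic, the condition on $G$ in (b)
holds whenever $G$ is non-periodic or non-amenable. We do not determine which
amenable periodic groups satisfy it.

Theorem~\ref{thm:groups} below is the counterpart of Theorem~\ref{thm:main}
for non-abelian alphabets. It has the following consequence, in which nothing
is assumed about the alphabet.

\begin{corollary}\label{cor:groups}
Let $G$ and $A$ be groups. Some subgroup of $A$ is irreversible over $G$ if and
only if $G$ is not locally finite and $A$ contains a copy of $\Z^{\N}$, or of
$(\Z/p\Z)^{\N}$ or $\Z_p$ for some prime $p$.
\end{corollary}

Now let $R$ be any ring. Given $\varphi\in\End_R(V)$, we say that $V$ is
\emph{$\varphi$-complete} if, for every sequence $(y_n)_{n\geq0}$ in $V$, the
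system $x_n-\varphi(x_{n+1})=y_n$ has exactly one solution. This is the notion
of a contramodule, and it holds whenever $V=\varprojlim V/\varphi^nV$; see
\cite[Section~2]{Pos}. The classical example of irreversibility uses
$\K[[t]]$ and multiplication by $t$ \cite[Section~1.10]{CSCAG2}. Up to finite
powers, completeness accounts for every irreversible module over $\Z$.

\begin{theorem}\label{thm:general}
Let $V$ be a module over an arbitrary ring $R$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some finite power $V^k$ is irreversible over $\Z$;
\item some $V^k$ is $\varphi$-complete for a non-nilpotent endomorphism
$\varphi$;
\item some $V^k$ is irreversible over every group that is non-periodic or
non-amenable.
\end{enumerate}
If $R$ is a principal ideal domain of characteristic zero, or if the additive
group of $V$ is torsion-free, then \textup{(iii)} may be extended to all
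non-locally finite groups.
\end{theorem}

Our last result answers the second question of Problem~\ref{prob} in the
negative. In particular, the hypothesis of Theorem~\ref{thm:main} cannot be
dropped, even for $R=\Z$.

\begin{theorem}\label{thm:counter}
The abelian group $V=\prod_p\Z/p\Z$, where $p$ runs over the prime numbers, is
irreversible over a finitely generated solvable group, but no finite power of
$V$ is irreversible over $\Z$.
\end{theorem}

The paper is arranged as follows. Section~2 contains general facts about
cellular automata and group rings. We prove the implication
(i)$\Rightarrow$(ii) of Theorem~\ref{thm:main} in Section~3, and its converse in
Section~4. Section~5 treats group alphabets. Sections~6 and~7 contain the
proofs of Theorems~\ref{thm:general} and~\ref{thm:counter}.

\section{Cellular automata and group rings}

We write $\N=\{0,1,2,\ldots\}$, and $v\delta_g$ for the configuration with
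value $v$ at $g$ and trivial value elsewhere. Put $E=\End_R(V)$. The assignment
$\tau\mapsto\sum_s a_ss$ identifies the linear cellular automata on $V^G$ with
the group ring $E[G]$, and the reversible ones with its units.

Fix a bijective $\tau$ as in \eqref{eq:ca}. Neither bijectivity nor
reversibility changes when $G$ is replaced by $\langle S\rangle$
\cite[Propositions~1.7.4 and~1.10.4]{CSCAG2}. Hence, whenever we analyze a given
$\tau$, we assume that $1\in S=S^{-1}$ and that $S$ generates $G$. We put
$B_r=S^r$.

Formula \eqref{eq:ca} defines a map $\tau\colon X^G\to X^G$ for every left
$E$-module $X$. We call $X$ \emph{admissible} if this map is bijective. In that
case we put
\[
 X_{n,r}=\{x|_{B_n}: x\in X^G,\ \tau(x)|_{B_r}=0\},
 \qquad X_r=X_{0,r}\subseteq X,
\]
and we call $X$ \emph{small} if $X_r=0$ for some $r$. Thus $V$ is admissible,
and it is small if and only if $\tau$ is reversible. By equivariance,
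\begin{equation}\label{eq:translate}
 \tau(x)|_{B_{r+n}}=0\quad\Longrightarrow\quad x(B_n)\subseteq X_r.
\end{equation}

Define $\beta_g\in E$ by $\beta_g(v)=\tau^{-1}(v\delta_g)(1)$. Then
$\beta_gV\subseteq V_r$ for $g\notin B_r$. Evaluating
$\tau^{-1}\tau(v\delta_h)$ at $1$ shows that $\sum_{gs=h}\beta_ga_s$ equals $1$
if $h=1$ and $0$ otherwise. Consequently, in $E[G]$ we have
\begin{equation}\label{eq:parametrix}
 1=\sigma_r\tau+\kappa_r,\qquad\text{where}\quad
 \sigma_r=\sum_{g\in B_r}\beta_g\,g,\quad
 \kappa_r=\sum_{\substack{g\notin B_r,\ s\in S\\ gs\in B_{r+1}}}\beta_ga_s\,gs.
\end{equation}
In particular, every admissible $X$ satisfies
\begin{equation}\label{eq:tail}
 X_r\subseteq\sum_{g\in B_{r+2}\setminus B_r}\beta_gX.
\end{equation}

\begin{lemma}\label{lem:exact}
Kernels, images and cokernels of $E$-linear maps between admissible modules are
admissible. If $Y\subseteq X$ are admissible, then $(X/Y)_r$ is the image of
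$X_r$, and $X$ is small if and only if both $Y$ and $X/Y$ are small.
\end{lemma}

\begin{proof}
An $E$-linear map, applied pointwise, commutes with $\tau$ and hence with
$\tau^{-1}$. This proves the first assertion. A configuration in $(X/Y)^G$ that
vanishes on $B_r$ lifts to one in $X^G$ that vanishes on $B_r$, so $(X/Y)_r$ is
the image of $X_r$. Thus $Y$ and $X/Y$ are small if $X$ is. Conversely, suppose
that $Y_r=0$ and $(X/Y)_r=0$, and let $\tau(x)$ vanish on $B_{2r+1}$. Then
$x(B_{r+1})\subseteq Y$ by \eqref{eq:translate}. Replacing $x$ by $0$ outside
$B_{r+1}$ does not change $\tau(x)|_{B_r}$, so $x(1)\in Y_r=0$.
\end{proof}

The next lemma is the usual Mittag-Leffler argument; cf.\ \cite{CSC2011}.

\begin{lemma}\label{lem:window}
If $X$ is admissible and not small, then for some $n$ the decreasing sequence
$(X_{n,r})_{r\geq0}$ is not eventually constant.
\end{lemma}

\begin{proof}
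Suppose that $X_{n,r}$ is constant for $r\geq r_n$, where $r_0<r_1<\cdots$. Let
$\tau(x_0)$ vanish on $B_{r_0}$. Inductively, choose $x_{n+1}$ that agrees with
$x_n$ on $B_n$ and such that $\tau(x_{n+1})$ vanishes on $B_{r_{n+1}}$. The
pointwise limit $x$ satisfies $\tau(x)=0$, so $x_0(1)=x(1)=0$. Hence
$X_{r_0}=0$.
\end{proof}

We denote the Jacobson radical by $J$. Recall that a central element $t$ lies
in the radical if and only if $1-ta$ is invertible for every element $a$, and
that $1-ta$ is then invertible for every square matrix $a$ as well. Part (b) of
the next lemma uses an argument of Amitsur \cite{Amitsur}.

\begin{lemma}\label{lem:algebraic}
Let $G$ be any group and let $p$ be a prime of a principal ideal domain $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\hQ_p[G]$ is algebraic, then $p\in J(\hR_p[G])$.
\item Otherwise, for every nonzero $c\in\hR_p$ there is $a\in\hR_p[G]$ such that
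$1-pca$ is not invertible in $\hR_p[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in\hR_p[G]$ is algebraic, its powers are supported in one finite set, so
$\sum_np^na^n$ converges in $\hR_p[G]$ to an inverse of $1-pa$. This proves (a).
Now let $b\in\hR_p[G]$ be non-algebraic. The inverses $(1-\lambda b)^{-1}$ that
exist, for nonzero scalars $\lambda$, are linearly independent over $\hQ_p$:
clearing denominators in a dependence would give a nonzero polynomial vanishing
at $b$. They lie in the group algebra of the countable group generated by the
support of $b$, so only countably many exist. As $pc\hR_p$ is uncountable, (b)
follows.
\end{proof}

We shall use the following result of Bartholdi \cite[proof of Theorem~1.1, and
Appendix]{Bartholdi}: if $G$ is non-amenable and $p$ is a prime number, then
some square matrix over $\F_p[G]$ defines an injective, non-surjective
endomorphism of $\F_p[G]^n$. Such a matrix is not algebraic over $\F_p$. The
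last step of the next proof follows Formanek \cite{Formanek}.

\begin{lemma}\label{lem:radical}
Let $G$ be any group, let $C$ be a commutative ring, and let
$t\in C\cap J(C[G])$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is non-periodic or non-amenable, then $t$ is nilpotent.
\item If $G$ is not locally finite, then $mt^k=0$ for some integers $m,k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Factoring out a prime ideal that avoids all $t^k$, respectively all
$mt^k$, we may assume that $C$ is a domain, that $t\neq0$, and, in case (b),
that $C$ has characteristic zero. The augmentation map shows that $t\in J(C)$.
Let $\F$ be the prime field of the field of fractions of $C$.

There is a square matrix $a$ over the image of $\Z[G]$ in $C[G]$ whose powers
are not supported in one finite set. In characteristic zero, take
$a=\sum_{s\in S}s$, where $S$ is a finite symmetric set generating an infinite
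subgroup. In positive characteristic, take a group element of infinite order or
Bartholdi's matrix. For each $c\in tC$, the matrix $1-ca$ is invertible over
$C[G]$. Applying an $\F(c)$-linear retraction onto $\F(c)$ to the coefficients
of the inverse shows that it is invertible over $\F(c)[G]$.

If $t$ were transcendental over $\F$, expansion in Laurent series would show
that $\sum_nt^na^n$ has finite support, which is false. So $t$ is algebraic. In
positive characteristic it is then a root of unity, contrary to $t\in J(C)$. In
characteristic zero, $tC$ contains a positive integer $m$, and hence the
rational number $c=m/(1+m|S|)$. Since $0<c|S|<1$, the inverse of $1-ca$ in
$\ell^1(G)$ is $\sum_nc^na^n$. Its support is infinite, a contradiction.
\end{proof}

Group algebras of locally finite groups are algebraic. Therefore
Lemmas~\ref{lem:algebraic}(a) and~\ref{lem:radical} prove the last sentence of
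Theorem~\ref{thm:main}, as well as the remark on positive characteristic that
follows it.

\section{The first implication of
\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

In this section, $R$ is a principal ideal domain and $\tau$ is bijective. The
\emph{rank} of a module $X$ is $\dim_Q(Q\otimes X)$, and $X[m]$ is the kernel of
multiplication by $m$. By the Erd\H{o}s--Kaplansky theorem,
$\dim_{\K}\K^{\N}=|\K|^{\aleph_0}$ for every field $\K$. For standard facts on
modules over $R$, see \cite{Kaplansky}.

\begin{lemma}\label{lem:rank}
Let $\Lambda$ be $R$ or $R/pR$. Let $X$ be an admissible $E$-module that is not
small and is a divisible $\Lambda$-module. Then, for some $g\notin B_1$, the
rank of $\beta_gX$ over $\Lambda$ is at least $|\Lambda|^{\aleph_0}$.
\end{lemma}

\begin{proof}
Choose $n$ as in Lemma~\ref{lem:window}. Each $X_{n,k}$ is a $\Lambda$-linear
image of $X^{G\setminus B_k}$, so it is divisible. Thus
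$X_{n,k}=N_k\oplus X_{n,k+1}$, where $N_k$ is divisible and is nonzero for
infinitely many $k$. The resulting map
\[
 X_{n,n+1}\longrightarrow\varprojlim_k X_{n,n+1}/X_{n,k}=\prod_{k>n}N_k
\]
is onto. Indeed, given $w_k\in N_k$, choose $y_k$ vanishing on $B_k$ with
$\tau^{-1}(y_k)|_{B_n}=w_k$. The sum $y=\sum_ky_k$ is finite at each point, and
$\tau^{-1}(y)|_{B_n}$ maps to $(w_k)_k$.

Let $\K$ be the field of fractions of $\Lambda$. An infinite product of nonzero
divisible modules is divisible and is not torsion, so it contains $\K$.
Splitting the nonzero $N_k$ into infinitely many infinite families, we find a
copy of $\K^{\N}$ in $\prod_kN_k$. Hence $X_{n,n+1}$ has rank at least
$|\Lambda|^{\aleph_0}$. So does $X_1$, by \eqref{eq:translate}, and
\eqref{eq:tail} completes the proof.
\end{proof}

\begin{lemma}\label{lem:ulm}
Suppose that $V$ is not small, but $mV$ is small for some nonzero $m\in R$. Then
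there are $g\notin B_1$, a module $N=(R/p^nR)^{\N}$ with $n\geq1$, and
homomorphisms $\iota\colon N\to V$ and $\pi\colon V\to N$ such that
$\pi\beta_g\iota=\id_N$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:exact} repeatedly. Since $V/V[m]\cong mV$, the module
$V[m]$ is not small. The exact sequences $0\to V[p]\to V[pm']\to V[m']$ show that
$V[p]$ is not small for some prime $p$. If $p^e$ is the largest power of $p$
dividing $m$, then $(p^eV)[p]=(mV)[p]$ is small. Hence, for some $1\leq n\leq e$,
\[
 U=(p^{n-1}V)[p]\big/(p^nV)[p]
\]
is not small. By Lemma~\ref{lem:rank}, there is a family $(v_i)_{i\in I}$ in
$V[p^n]$, with $|I|=|R/pR|^{\aleph_0}$, such that the elements
$\beta_g(p^{n-1}v_i)$ are linearly independent in $U$.

Over the local Artinian ring $R/p^nR$, the injective modules are exactly the
free ones. Thus $N=(R/p^nR)^{\N}$ is injective and free, and reduction modulo
$p$ shows that it has a basis indexed by $I$. Let $\iota$ send this basis to
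$(v_i)$. The composite of $\beta_g\iota$ with $V\to V/p^nV$ is injective on
$N[p]$, hence injective, and so it has a left inverse. This gives $\pi$.
\end{proof}

We now turn to reduced modules, and assume in the next two lemmas that $R$ is
not a field. Call a module \emph{adic} if it is a finite, possibly empty, direct
sum of modules $\hR_p$, where the primes may vary. Put $P=R^{\N}$, with unit
vectors $e_n$, and $P_k=\{x\in P:x_i=0\text{ for }i<k\}$. The following lemma is
modelled on Nunke's description of the quotients of $\Z^{\N}$ \cite{Nunke}. Our
proof places no restriction on the number of primes.

\begin{lemma}\label{lem:nunke}
Let $h\colon P\to C$ be onto, where $C$ is reduced and contains no copy of $P$.
Then $m\,h(P_k)$ is adic for some $k$ and some nonzero $m\in R$.
\end{lemma}

\begin{proof}
Put $C_k=h(P_k)$. If the cyclic module $C_k/C_{k+1}$ is isomorphic to $R$ for all
$k$ in a set $I$, then $h$ is injective on $R^I$, as one sees from the first
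nonzero coordinate. So $I$ is finite. After discarding finitely many coordinates,
we may assume that every $C/C_k$ has finite length.

\begin{claim}\label{cl:solve}
For all sequences $(d_n)$ in $R$ and $(c_n)$ in $C$, the system
$x_n-d_nx_{n+1}=c_n$ has a solution in $C$. Consequently,
$C\to\varprojlim C/t_nC$ is onto whenever $t_0\mid t_1\mid\cdots$.
\end{claim}

\begin{proof}
The solutions $(x_0,\ldots,x_k)$ of the first $k$ equations modulo $C_k$ form a
nonempty coset in a module of finite length. These cosets form a Mittag-Leffler
system, so the equations are solvable in $\varprojlim C/C_k$. The map from $C$
to this limit is onto, because $\sum_ky_k$ is defined in $P$ whenever
$y_k\in P_k$. Subtracting a lift of a solution, we may assume that all $c_n$ lie
in $\bigcap_kC_k$. Write $c_n=h(y_n)$ with $y_n\in P_n$, and take
\[
 x_n=h(y_n+d_ny_{n+1}+d_nd_{n+1}y_{n+2}+\cdots).
\]
The last assertion holds because $x_0\equiv\sum_{j<n}d_0\cdots d_{j-1}c_j$
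modulo $d_0\cdots d_{n-1}C$.
\end{proof}

\begin{claim}\label{cl:noproduct}
Let $t_0\mid t_1\mid\cdots$ be nonzero, and let $Y_0,Y_1,\ldots$ be non-torsion
modules with $\bigcap_kt_kY_n=0$. Then no homomorphism
$f\colon C\to\prod_nY_n$ has every $Y_n$ in its image.
\end{claim}

\begin{proof}
Otherwise, choose $c_n$ such that $f(c_n)$ is a non-torsion element of $Y_n$.
Choose $m_n\neq0$ and $y_n\in P_n$ with $h(y_n)=m_nc_n$. Define $u\colon P\to C$
by $u(x)=h(\sum_nt_nx_ny_n)$. Then $u(x)\equiv\sum_{n<k}t_nx_nm_nc_n$ modulo
$t_kC$ for every $k$, so the $n$th component of $f(u(x))$ is $t_nx_nm_nf(c_n)$.
Hence $u$ is injective, a contradiction.
\end{proof}

Suppose that $C\neq p_jC$ for pairwise non-associate primes $p_0,p_1,\ldots$.
With $t_k=p_0\cdots p_{k-1}$, Claim~\ref{cl:solve} shows that $C$ maps onto
$\prod_jC/p_jC$. Grouping the factors into infinitely many infinite products
contradicts Claim~\ref{cl:noproduct}. So $C\neq pC$ for only finitely many
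primes. Let $t$ be their product.

Next, suppose that $p^kC/p^{k+1}C$ is infinite-dimensional for some $p$ and all
$k$. A basic submodule $M$ of the localization of $C$ at $p$ is a direct sum of
cyclic modules with $M/p^kM=C/p^kC$ for all $k$. For each $k$, infinitely many
of its summands are not killed by $p^k$. We may therefore write
$M=\bigoplus_{n\geq0}M_n$, where each $M_n$ is an unbounded direct sum of cyclic
modules. The $p$-adic completion $Y_n$ of $M_n$ is not torsion. By
Claim~\ref{cl:solve}, $C$ maps onto the completion of $M$, which maps to
$\prod_nY_n$ with every $Y_n$ in its image. This again contradicts
Claim~\ref{cl:noproduct}.

Hence, for large $k$, the module $C'=t^kC$ has $C'/tC'$ finitely generated. If
$q\nmid t$ is prime, then $C'=qC'$, so the $q$-primary part of $C'$ is divisible
and therefore zero. Thus $q$ acts bijectively on $C'$. It follows that the
largest $t$-divisible submodule of $C'$ is divisible, and hence zero. Together
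with Claim~\ref{cl:solve}, this shows that each system $x_n-tx_{n+1}=c_n$ in
$C'$ has a unique solution.

Choose $f\colon R^d\to C'$ that is onto modulo $t$. Define
$\Phi\colon R[[T]]^d\to C'$ by sending $\sum_nb_nT^n$ to $x_0$, where
$x_n-tx_{n+1}=f(b_n)$. It is onto, since any $x_0$ can be continued to such a
sequence. It kills the multiples of $T-t$, so it induces a map on $\hR_t^d$,
where $\hR_t=R[[T]]/(T-t)=\prod_{p\mid t}\hR_p$. If $w$ is in the kernel of this
map, then $\lambda\mapsto\Phi(\lambda w)$ factors through the $t$-divisible
module $\hR_t/R\cdot1$, so it is zero. Thus the kernel is an $\hR_t$-submodule,
and $C'$ is a finitely generated $\hR_t$-module. Then $t^jC'$ is adic for large
$j$.
\end{proof}

Put $\hR=\prod_p\hR_p$. For $m\neq0$ we have $\hR=R+m\hR$ and $R\cap m\hR=mR$.
In particular, $\hR/R$ is divisible. So, if $X$ is reduced, evaluation at $1$
identifies $\Hom_R(\hR,X)$ with a submodule $X^\circ$ of $X$. It is an
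$\hR$-module, every adic submodule of $X$ is an $\hR$-submodule of it, and every
homomorphism from $X$ to a reduced module is $\hR$-linear on it. Moreover,
\begin{equation}\label{eq:saturated}
 X/X^\circ\text{ is torsion-free}.
\end{equation}
Indeed, if $mx\in X^\circ$ with $m\neq0$, then $a+m\lambda\mapsto ax+\lambda(mx)$,
for $a\in R$ and $\lambda\in\hR$, is a well-defined homomorphism $\hR\to X$
sending $1$ to $x$.

\begin{lemma}\label{lem:adic}
Let $X$ be an admissible $E$-module that, as an $R$-module, is reduced and
contains no copy of $P$. Then $mX_r\subseteq L\subseteq mX$ for some $r$, some
nonzero $m\in R$, and some adic submodule $L$.
\end{lemma}

\begin{proof}
Call a finite set $Y\subseteq X$ \emph{$r$-good} if $m'Y\subseteq L'$, where
$m'\neq0$ has at most $r$ prime factors, counted with multiplicity, and $L'$ is
an adic submodule with at most $r$ summands. Suppose that each $X_r$ has a finite
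subset $Y_r$ that is not $r$-good. List the elements of $Y_0,Y_1,\ldots$ in turn
as $v_0,v_1,\ldots$, and write $v_n=\tau^{-1}(y_n)(1)$, where the $y_n$ vanish on
balls whose radii tend to infinity. Then
$h(c)=\tau^{-1}(\sum_nc_ny_n)(1)$ defines a homomorphism $P\to X$ with
$h(e_n)=v_n$. By Lemma~\ref{lem:nunke}, $Y_r$ is $r$-good for large $r$, a
contradiction.

So, for some $r$, every finite subset of $X_r$ is $r$-good. By
\eqref{eq:saturated}, $X_r\subseteq X^\circ$. Let $M$ be the $\hR$-submodule
generated by $X_r$. Its finite subsets are also $r$-good. Hence every finite set
of torsion elements of $M$ is killed by an element with at most $r$ prime
factors, and so one nonzero $m$ kills all the torsion of $M$. Therefore $L=mM$ is
torsion-free.

Each finitely generated $(Q\otimes\hR)$-submodule of $Q\otimes L$ is a sum of at
most $r$ of the simple modules $\hQ_p$, so the same holds for $Q\otimes L$. Thus
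$L$ is a finite direct sum of reduced torsion-free $\hR_p$-modules of finite
rank. Over a complete discrete valuation ring such modules are free
\cite{Kaplansky}, so $L$ is adic.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that the reduced part of $V$ contains no copy of $R^{\N}$ and that
$\tau$ is not reversible. Then there are $g\notin B_1$ and homomorphisms
$\iota\colon N\to V$ and $\pi\colon V\to N$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is $Q^{\N}$ or $(R/p^nR)^{\N}$ with $n\geq1$, and
$\pi\beta_g\iota=\id_N$; or
\item $N=\hR_p$, $\pi\beta_g\iota\neq0$, and $\hQ_p[G]$ is not algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
The largest divisible submodule $D$ of $V$ is admissible, because $D^G$ is the
largest divisible submodule of $V^G$. It is a direct summand of $V$, and it is
the direct sum of a torsion module and a $Q$-vector space. If $D$ is not small,
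Lemma~\ref{lem:rank} gives some $\beta_g$, with $g\notin B_1$, that induces a map
of rank at least $\dim_QQ^{\N}$ on this vector space. Then (a) holds.

Suppose that $D$ is small. Then $D\neq V$, so $R$ is not a field. Apply
Lemma~\ref{lem:adic} to $X=V/D$, and put $W=mX=mV/D$. If $W$ is small, so is
$mV$, and Lemma~\ref{lem:ulm} gives (a). Assume that $W$ is not small. As $W$ is
a quotient of $X$ by multiplication by $m$, Lemma~\ref{lem:exact} gives
$W_r=mX_r\subseteq L\subseteq W$, and $\beta_gW\subseteq W_k$ for $g\notin B_k$.

Write $L=\bigoplus_pL_p$ with $L_p=\hR_p^{d_p}$, and let $t$ be the product of
the primes that occur. The image of $L$ in $W/tW$ has finite length. By
\eqref{eq:translate} and Lemma~\ref{lem:window}, $W/tW$ is small. Increasing
$r$, we may assume that $W_r\subseteq L\cap tW$. Put $k=2r+1$. If $x\in W^G$ and
$\tau(x)$ vanishes on $B_k$, then $x(B_{r+1})\subseteq tW$, and
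\eqref{eq:parametrix} gives $x(1)=\kappa_r(x)(1)\in tL$. Thus $W_k\subseteq tL$.

It follows that the coefficients of $\kappa=\kappa_k$ map $W$ into $tL$. Since
endomorphisms of $L$ are $\hR$-linear, $\kappa$ acts on each $L_p^G$ by a matrix
$\kappa^{(p)}$ with entries in $p\hR_p[G]$. Suppose that every $1-\kappa^{(p)}$
is invertible over $\hR_p[G]$. Then $1-\kappa$ has an inverse $\theta$ on $L^G$
that is a cellular automaton, and on $W^G$ we have
\[
 (1+\theta\kappa)\sigma_k\tau=(1+\theta\kappa)(1-\kappa)=1.
\]
This makes $W$ small, contrary to our assumption.

So some $1-\kappa^{(p)}$ is not invertible. By Lemma~\ref{lem:algebraic}(a),
$\hQ_p[G]$ is not algebraic. Moreover, $(\kappa^{(p)})^2\neq0$, so there are a
coefficient $\gamma$ of $\kappa$, an element $g\notin B_k$, and $s\in S$ such
that $\gamma\beta_ga_s\colon L_p\to L$ is nonzero. Its image lies in $L_p$, by
$\hR$-linearity. With a section $X\to V$ and suitable coordinates of $L_p$, the
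maps
\[
 \iota\colon\hR_p\to L_p\xrightarrow{\ a_s\ }X\to V,\qquad
 \pi\colon V\to X\xrightarrow{\ m\ }W\xrightarrow{\ \gamma\ }L\to\hR_p
\]
satisfy (b).
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:main}, \textup{(i)} implies \textup{(ii)}.
\end{corollary}

\begin{proof}
Let $\tau$ be bijective and not reversible. Then $\langle S\rangle$ is infinite,
and both conditions on the group in (ii) pass from $\langle S\rangle$ to $G$. In
case (a) of Proposition~\ref{prop:necessary}, $N$ is a direct summand of $V$. In
case (b), $\pi\beta_g$ induces a map $X=V/D\to\hR_p$ that is nonzero on
$X^\circ$. The image of $X^\circ$ is isomorphic to the projective $\hR$-module
$\hR_p$, so $X^\circ$ has a direct summand isomorphic to $\hR_p$. This summand is
pure in $X$ by \eqref{eq:saturated}. Since $\hR_p$ is pure-injective, it is a
direct summand of $X$, and hence of $V$.
\end{proof}

\section{The second implication of
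\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

The first construction is essentially that of \cite{Yang} and
\cite[Section~4]{CR}, which works over any ring.

\begin{proposition}\label{prop:power}
If $N$ is a nonzero module and $G$ is not locally finite, then $N^{\N}$ is
irreversible over $G$.
\end{proposition}

\begin{proof}
By K\"onig's lemma, there is a sequence $(s_n)_{n\geq1}$ in a finite subset of
$G$ such that the products $s_n\cdots s_1$ are pairwise distinct. Write a
configuration as $x=(x_n)_{n\geq0}$ with $x_n\in N^G$, and put
\[
 \tau(x)_0=x_0,\qquad \tau(x)_n(g)=x_n(g)-x_{n-1}(gs_n)\quad(n\geq1).
\]
This is a linear cellular automaton. It is bijective, because $\tau(x)=y$ can be
solved uniquely by recursion on $n$. If $y_n=0$ for all $n\geq1$, then
$x_n(1)=y_0(s_n\cdots s_1)$. Hence $\tau^{-1}(y)(1)$ is not determined by the
values of $y$ on any fixed finite set.
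\end{proof}

\begin{corollary}\label{cor:sufficient}
In Theorem~\ref{thm:main}, \textup{(ii)} implies \textup{(i)}, with no
assumption on the reduced part.
\end{corollary}

\begin{proof}
Suppose that $\hQ_p[G]$ is not algebraic, and choose a non-invertible element
$1-pa$ of $\hR_p[G]$ by Lemma~\ref{lem:algebraic}(b). It acts bijectively on
$\hR_p^G$, which is $p$-adically complete and separated. It is not reversible,
because $\End_R(\hR_p)=\hR_p$. Together with Proposition~\ref{prop:power}, this
shows that under (ii) some direct summand of $V$ is irreversible. Extend the
automaton by the identity on a complement.
\end{proof}

\section{Group alphabets}

\begin{theorem}\label{thm:groups}
Let $A$ be a group with center $Z$, and suppose that the reduced part of $Z$
contains no copy of $\Z^{\N}$. Then $A$ is irreversible over $G$ if and only if
$G$ is not locally finite and one of the following holds:
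\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ has a direct factor isomorphic to $\Q^{\N}$ or to $(\Z/p^n\Z)^{\N}$
for some prime $p$ and some $n\geq1$;
\item for some prime $p$, there are homomorphisms $\iota\colon\Z_p\to Z$ and
$\pi\colon A\to\Z_p$ with $\pi\iota\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau$ be an automorphism of $A^G$ that is a non-reversible cellular
automaton, with a memory set $S$ chosen as in Section~2. Then $\langle S\rangle$
is infinite, and $\tau$ restricts to a bijective $\Z$-linear cellular automaton
on the center $Z^G$.

Suppose that $\tau(x)$ is trivial on $B_1$. For each $a\in A$, the configuration
$\tau(a\delta_1)$ is supported in $B_1$, so it commutes with $\tau(x)$. Hence
$a\delta_1$ commutes with $x$, and $x(1)\in Z$. This has two consequences. First,
for $g\notin B_1$, the endomorphism $\beta_g$ of $Z$ extends to the homomorphism
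$A\to Z$ given by $a\mapsto\tau^{-1}(a\delta_g)(1)$. Second, if $\tau(x)$ is
trivial on $B_{r+2}$, then $x(B_{r+1})\subseteq Z$, and truncating $x$ to
$B_{r+1}$ shows that $x(1)\in Z_r$. So $Z$ is not small.

Now apply Proposition~\ref{prop:necessary} to $Z$. The map $\pi\beta_g$ extends
to $A$. Since a central retract of a group is a direct factor, (a) or (b) holds.

Conversely, let $G$ be non-locally finite. Case (a) follows from
Proposition~\ref{prop:power}. In case (b), $\pi\iota$ is multiplication by some
$c\neq0$. The algebra $\Q_p[G]$ is not algebraic, so by
Lemma~\ref{lem:algebraic}(b) some $u=1-pca$ is not invertible in $\Z_p[G]$. It
acts bijectively on $\Z_p^G$. Applying $\iota$ and $\pi$ pointwise, define
\[
 \tau(x)=x\cdot\iota\bigl(-pa\,\pi(x)\bigr).
\]
This cellular automaton is an endomorphism of $A^G$, because the second factor
is central. Since $\pi\tau=u\pi$, it has the inverse
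$y\mapsto y\cdot\iota(pa\,u^{-1}\pi(y))$. Finally, $\tau\iota=\iota u$ and
$\iota$ is injective. As $u$ is not reversible, neither is $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
By Section~4, the listed groups are irreversible over every non-locally finite
group. Conversely, if a subgroup of $A$ is irreversible over $G$, then $G$ is not
locally finite. If this subgroup contains no copy of $\Z^{\N}$, then
Theorem~\ref{thm:groups} applies and shows that it contains $(\Z/p\Z)^{\N}$ or
$\Z_p$.
\end{proof}

\section{Modules over arbitrary rings}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly (iii) implies (i). In the other two implications we may replace $V$ by
$V^k$ and assume that the hypothesis holds for $V$ itself.

\smallskip
(i)$\Rightarrow$(ii). Let $\tau$ be bijective and not reversible on $V^{\Z}$.
After composing with a shift, we have $\tau(x)(n)=\sum_{i=0}^da_i(x(n+i))$ with
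$d\geq1$. The same formula defines a surjective endomorphism of $V^{\N}$ that
commutes with the shift $\varphi(x)(n)=x(n+1)$. Let $X$ be its kernel.

The map $\Delta\colon(x_n)_n\mapsto(x_n-\varphi(x_{n+1}))_n$ on sequences in
$V^{\N}$ is onto, because $\varphi$ is onto. Its kernel is naturally $V^{\Z}$.
Let $\Delta_X$ be its restriction to sequences in $X$. The snake lemma gives an
exact sequence
\[
 0\to\ker\Delta_X\to V^{\Z}\xrightarrow{\ \tau\ }V^{\Z}\to
 \operatorname{coker}\Delta_X\to0.
\]
Hence $X$ is $\varphi$-complete.

If $\tilde x\in V^{\Z}$ is the extension of $x\in X$ by zero, then
$\tau(\tilde x)$ is supported in $[-d,-1]$. The resulting map $X\to V^d$ has the
left inverse $y\mapsto\tau^{-1}(y)|_{\N}$. So $X$ is a direct summand of $V^d$,
and $V^d$ is complete for the extension of $\varphi$ by zero on a complement.
This proves (ii), unless $\varphi^j=0$ on $X$ for some $j$. In that case
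$\tau^{-1}(y)(0)=0$ whenever $y$ is supported in $(-\infty,-j)$.

Apply the same argument after reflecting $\Z$. Either (ii) holds, or
$\tau^{-1}(y)(0)=0$ also for all $y$ supported sufficiently far to the right. The
latter would make $\tau$ reversible.

\smallskip
(ii)$\Rightarrow$(iii). Let $C'$ be the centralizer of $\varphi$ in $E$, and let
$C$ be the centralizer of $C'$. Then $C$ is a commutative ring containing
$\varphi$. The module $V^G$ is $\varphi$-complete. Write
$\Sigma(y_0,y_1,\ldots)=x_0$, where $x_n-\varphi(x_{n+1})=y_n$. By uniqueness,
$\Sigma$ commutes with every endomorphism that commutes with $\varphi$, and
\[
 \Sigma(y_0,y_1,\ldots)=y_0+\varphi\,\Sigma(y_1,y_2,\ldots).
\]
For $a\in C[G]$, the map $\sigma(y)=\Sigma(y,ay,a^2y,\ldots)$ therefore satisfies
$\sigma=1+\varphi a\sigma=1+\sigma\varphi a$. Thus $1-\varphi a$ is bijective on
$V^G$.

Suppose that $V$ is not irreversible over $G$. Then every such $1-\varphi a$ is a
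unit of $E[G]$. Its inverse commutes with $C'$, so it lies in $C[G]$. Hence
$\varphi\in J(C[G])$, and Lemma~\ref{lem:radical}(a) shows that $G$ is periodic
and amenable. This proves (iii).

For the last assertion, suppose in addition that $G$ is not locally finite. By
Lemma~\ref{lem:radical}(b), $m\varphi^j=0$ for some integers $m,j\geq1$. This is
impossible if the additive group of $V$ is torsion-free. If $R$ is a principal
ideal domain of characteristic zero, consider the bijective automaton
$\tau(x)(n)=x(n)-\varphi(x(n+1))$ on $V^{\Z}$. It has $\beta_n=\varphi^n$ for
$n\geq0$, so $V$ is not small. On the other hand, $mV$ is small, since $\varphi$
is nilpotent on it. By Lemma~\ref{lem:ulm}, $V$ has a direct summand
$(R/p^nR)^{\N}$. Then $V$ is irreversible over $G$ by
Proposition~\ref{prop:power}, a contradiction.
\end{proof}

\section{An alphabet for which the answer depends on the group}

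We construct an element of a group ring that is not nilpotent, but is nilpotent
modulo almost every prime. The idea of encoding a Turing machine in the group
ring of a wreath product comes from Grabowski \cite{Grabowski}. Our machine uses
recursion to control all initial tapes, as in the work of Hooper \cite{Hooper}
and of Blondel, Cassaigne and Nichitiu \cite{BCN}.

Each cell of a tape indexed by $\Z$ is blank or holds a \emph{marker}. A marker
has a direction $d\in\{1,-1\}$ and is either \emph{outgoing} or \emph{returning}.
Suppose that the head is at cell $i$, on a marker of direction $d$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If the marker is outgoing and $i+d$ is blank, it moves to $i+d$. An
outgoing marker of direction $-d$ is created at $i$, and the head stays at $i$.
\item If it is outgoing and $i+d$ is not blank, it becomes returning, and the
head stays at $i$.
\item If it is returning and $i-d$ is blank, it moves to $i-d$. If $i-2d$ is
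blank, an outgoing marker of direction $-d$ is created there and receives the
head. Otherwise the head goes to $i-d$.
\item If it is returning and $i-d$ holds a marker of direction $-d$, it is
erased, and the head goes to $i-d$.
\end{enumerate}
In every other situation the machine halts. A created marker is a \emph{child} of
the marker that has just moved. If it is created at $j$ with direction $e$, its
parent is at $j-e$. Its \emph{range} is the least $n\geq1$ such that $j+ne$ is
not blank at that moment, or $\infty$ if there is no such $n$.

By induction on $n$, a marker created with finite range $n$ has the following
life. It applies (R1) exactly $n-1$ times, with children of ranges
$1,\ldots,n-1$. It applies (R2) once, and then (R3) exactly $n-1$ times, with
children of ranges $n-2,\ldots,1$. Finally, (R4) erases it and returns the head
to its parent, leaving the rest of the tape as it was. A marker of infinite range
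has children of all finite ranges. In particular, a marker of range greater than
$p$ has a child of range $p$.

\begin{lemma}\label{lem:machine}
For every $p\geq1$ there is $T$ such that every computation of $T$ steps, from
any initial tape, contains the whole life of a created marker of range $p$.
\end{lemma}

\begin{proof}
By compactness of the space of tapes, it suffices to show that every infinite
computation creates a marker of range at least $p$. Suppose that one does not.
Then every created marker is eventually erased and returns the head to its
parent.

Call the markers of the initial tape \emph{original}. The \emph{gap} of a marker
of direction $d$ is the maximal blank interval next to it on the side $-d$,
disregarding a child just created. When a marker moves and its new gap is
nonempty, it creates a child whose range is the length of that gap. So this
length is less than $p$ after every move. Rule (R1) increases it and rule (R3)
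decreases it. Hence an original marker that receives the head is eventually
erased, and passes the head to another original marker.

Let $m_0,m_1,\ldots$ be the original markers in the order in which they receive
the head. Markers never cross, so $m_0,\ldots,m_{k-1}$ form a consecutive block
among the original markers. When $m_k$ receives the head, none of the surviving
markers has moved. Thus the $k$ initial cells of the erased ones lie in one blank
interval next to $m_k$. By the condition on directions in (R4), this interval is
the gap of $m_k$. For $k>p$, the marker $m_k$ must move before it can be erased,
and its first move creates a child of range at least $k-1\geq p$. This is a
contradiction.
\end{proof}

We now make the machine non-deterministic by coloring each outgoing marker white
or black. A created marker may take either color. In (R1), a white moving marker
may stay white or turn black, while a black one stays black. Rule (R2) applies
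only to a black marker. Colors play no other role. There are now seven tape
symbols, and the life of a marker of range $n$ can be colored in exactly $n$
ways.

Let $H=\F_8\rtimes\F_8^\times$. This solvable group acts $2$-transitively on
eight points, so $\Q[H]$ has a direct factor $M_7(\Q)$. Index the matrix units
$e_{\alpha\beta}$ of this factor by the tape symbols. They lie in $\Lambda[H]$,
where $\Lambda=\Z[1/\ell]$ for some integer $\ell\geq1$.

\begin{proposition}\label{prop:element}
There is a non-nilpotent element $a\in\Lambda[H\wr\Z]$ whose image in
$\F_p[H\wr\Z]$ is nilpotent for every prime $p\nmid\ell$.
\end{proposition}

\begin{proof}
Let $t$ generate $\Z$, and let $e^{(i)}_{\alpha\beta}$ be the matrix units of the
$i$th copy of $H$, with
$te^{(i)}_{\alpha\beta}t^{-1}=e^{(i+1)}_{\alpha\beta}$. Keep the head at cell $0$
by shifting the tape. A step of the colored machine then replaces a word $u$ on
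$[-2,2]$ by a word $v$, and shifts the tape by some $j$. Let $a$ be the sum, over
the finitely many possible steps, of the monomials
\[
 t^j\prod_{i=-2}^2e^{(i)}_{v_iu_i}.
\]

The group $H\wr\Z$ acts on the rational vector space whose basis consists of the
tapes with finitely many markers: $t$ shifts the tape, and the $i$th copy of $H$
acts on cell $i$ through $M_7(\Q)$. Here $a^n$ sends a tape to the sum of the
outcomes of all its computations of $n$ steps. There are arbitrarily long
computations, obtained by coloring every outgoing marker black. Hence
$a^n\neq0$ for all $n$.

Now let $p\nmid\ell$ be prime, choose $T$ by Lemma~\ref{lem:machine}, and expand
$a^T$. A product of $T$ monomials is zero unless the corresponding steps form a
computation. In that case it equals $t^j\prod_{i\in I}e^{(i)}_{v_iu_i}$, where $j$
is the total shift, $I$ is the set of cells inspected, and $u$ and $v$ are their
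initial and final contents. In each such computation, consider the first created
marker of range $p$ whose whole life it contains. Group together the computations
that differ only in the coloring of this marker. Each class has exactly $p$
members, and they all give the same product. Therefore
$a^T\in p\Lambda[H\wr\Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Gamma=\langle z\rangle\times(H\wr\Z)$, where $z$ has infinite order. This
group is finitely generated and solvable. Define $\tau_p\in\F_p[\Gamma]$ by
$\tau_p=1-za$ if $p\nmid\ell$, and $\tau_p=1$ otherwise. By
Proposition~\ref{prop:element}, each $\tau_p$ is a unit, with inverse
$\sum_nz^na^n$ when $p\nmid\ell$. The $\tau_p$ are supported in one finite set, so
together they define a bijective linear cellular automaton on
$V^\Gamma=\prod_p\F_p^\Gamma$. For every $n$, the element $a^n$ is nonzero modulo
all large primes. Hence the supports of the $\tau_p^{-1}$ do not lie in one finite
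set, and this automaton is not reversible.

Finally, $pV$ is the kernel of the projection $V\to\F_p$, so every endomorphism
$\varphi$ of $V^k$ acts coordinatewise by matrices $\varphi_p\in M_k(\F_p)$.
Suppose that $V^k$ is $\varphi$-complete. Then $x_n=\varphi_p(x_{n+1})$ has only
the zero solution, so every $\varphi_p$ is nilpotent, and $\varphi^k=0$. By
Theorem~\ref{thm:general}, no finite power of $V$ is irreversible over $\Z$.
\end{proof}

\end{document}
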